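# A short proof that matrix representations of frame and lifted-graphic matroids correspond to gain functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Funk, Pivotto and Slilaty proved that the matrix representations of a 3-connected frame or lifted-graphic matroid come from gain functions on any prescribed biased graph for that matroid, and that projective equivalence classes correspond to switching classes. We give a short proof by linear algebra. It uses no minors, no induction and no list of base cases. The row space of a representation contains a vector supported on each vertex star, and at all but at most one vertex this vector is unique up to a scalar. These vectors both produce the gains and determine them.

## 1. The theorem

### Biased graphs

Let $G=(V,E)$ be a finite graph with $n$ vertices and a fixed orientation. A *link* is an edge that is not a loop. A *biased graph* $\Omega$ on $G$ declares some cycles *balanced*, so that no theta subgraph contains exactly two balanced cycles. A subgraph or edge set is balanced if all its cycles are. We call a vertex $u$ *balancing* if $\Omega$ is unbalanced and $\Omega-u$ is balanced.

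A balanced loop has a forced gain and gives a zero column in every matrix below. We therefore assume that all loops are unbalanced.

For $X\subseteq E$, let $c(X)$ be the number of components of $(V,X)$, let $k(X)$ be the number of unbalanced components, and put $\varepsilon(X)=\min\{1,k(X)\}$. Zaslavsky's *frame matroid* $F(\Omega)$ and *lift matroid* $L(\Omega)$ [6] have rank functions

$$r_F(X)=n-c(X)+k(X),\qquad r_L(X)=n-c(X)+\varepsilon(X).\tag{1}$$

In both matroids, every connected subgraph $H$ satisfies

$$r(E(H))=|V(H)|-1+\varepsilon(E(H)).\tag{2}$$

So a cycle is balanced exactly when it is dependent, and the rank of an edge set is at most the number of vertices it meets. By (1), $F(\Omega)=L(\Omega)$ exactly when there are no two vertex-disjoint unbalanced cycles. This holds if $\Omega$ is balanced or has a balancing vertex.

### Gains and canonical matrices

Fix a field $\mathbb F$. A *gain function* is a map $\varphi:E\to\mathbb F^\times$ (multiplicative) or $\psi:E\to\mathbb F^+$ (additive). Traversing an edge backwards inverts its gain. A gain function *realizes* the biased graph whose balanced cycles are those whose total gain is the identity.

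Write $\mathbf 1_v$ for the unit column at $v$, and let $e$ be an edge from $v$ to $w$.

- The *frame matrix* $A_F(\varphi)$ has column $\mathbf 1_v-\varphi(e)\mathbf 1_w$ at $e$.
- The *lift matrix* $A_L(\psi)$ is the incidence matrix, which has column $\mathbf 1_v-\mathbf 1_w$ at $e$, with the extra row $\psi$.

When the gain function realizes $\Omega$, these are the *canonical matrices of $\Omega$*. Over $\mathrm{GF}(2)$ no multiplicative gain makes a loop unbalanced. There we exempt loops from having multiplicative gains and give a loop at $v$ the frame column $\mathbf 1_v$. Section 5.3 says exactly when this convention matters.

Our one external ingredient is Zaslavsky's basic fact that frame matrices of $\Omega$ represent $F(\Omega)$ and lift matrices of $\Omega$ represent $L(\Omega)$ [7, Theorems 2.1 and 4.1]. Since the balanced cycles are the dependent ones, it has the following consequence.

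$(\ast)$ *If the frame or lift matrix of a gain function on $G$ represents $F(\Omega)$ or $L(\Omega)$, then that gain function realizes $\Omega$.*

Multiplicative gain functions $\varphi,\varphi'$ *differ by switching* if there is $\lambda:V\to\mathbb F^\times$ with $\varphi'(e)=\lambda_v^{-1}\varphi(e)\lambda_w$ for each edge $e$ from $v$ to $w$. Let $K$ be the row space of the incidence matrix. Additive switching adds a vector of $K$, so $\psi,\psi'$ *differ by switching and scaling* if $\psi'\in a\psi+K$ for some $a\ne0$. Let $\mathcal S^\times$ and $\mathcal S^+$ be the resulting sets of classes of multiplicative and additive realizations of $\Omega$.

Matrices $A,B$ with columns indexed by $E$ are (projectively) *equivalent* if they differ by row operations, adding or removing zero rows, and column scalings. This means that $\operatorname{row}(B)=\operatorname{row}(A)D$ for some invertible diagonal matrix $D$.

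### Statement

**Theorem.** *Let $M$ be $F(\Omega)$ or $L(\Omega)$, and let $\mathbb F$ be any field. Assume one of the following:*

- **(H1)** *$M$ is 3-connected and has rank at least 3;*
- **(H2)** *$G$ is 2-connected and $\Omega$ has at most one balancing vertex.*

**(a)** *Every $\mathbb F$-representation of $M$ is equivalent to a canonical matrix of $\Omega$. This can be taken to be a lift matrix if $\Omega$ is balanced, or if $\Omega$ has a balancing vertex, or if $M=L(\Omega)$ and $\Omega$ has a loop.*

*If $\Omega$ is loopless, then the following also hold.*

**(b)** *Two lift matrices of $\Omega$ are equivalent if and only if their gain functions differ by switching and scaling.*

**(c)** *If $\Omega$ has no balancing vertex, two frame matrices of $\Omega$ are equivalent if and only if their gain functions differ by switching.*

**(d)** *If $\Omega$ is unbalanced and has no balancing vertex, no frame matrix of $\Omega$ is equivalent to a lift matrix of $\Omega$.*

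**(e)** *Taking canonical matrices gives a bijection from the set below onto the equivalence classes of $\mathbb F$-representations of $M$.*

| Case | Set |
|---|---|
| $M=F(\Omega)\ne L(\Omega)$ | $\mathcal S^\times$ |
| $M=L(\Omega)\ne F(\Omega)$ | $\mathcal S^+$ |
| $F(\Omega)=L(\Omega)$, and $\Omega$ is unbalanced with no balancing vertex ("tangled") | $\mathcal S^\times\sqcup\mathcal S^+$ |
| $\Omega$ is balanced or has a balancing vertex | $\mathcal S^+$ |

Here 2-connected means that $n\ge2$ and that $G$ and every $G-v$ are connected.

## 2. Previous work and what is new

Under (H1) this is the main result of Funk, Pivotto and Slilaty [4, Theorems 1–3], which settled four conjectures of Zaslavsky. Their proof has these steps:

- determine the thirteen minor-minimal 2-connected properly unbalanced biased graphs, and sixteen unavoidable topological subgraphs;
- show that switching inequivalence is visible on a small minor;
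- treat the small graphs by matrix calculations and $\Delta$–$Y$ exchanges;
- extend along an ear decomposition.

Balancing vertices need a second induction and the excluded minors for graphic matroids. I know of no other proof of the full theorem. The recent paper [2] still quotes its existence part from [4].

Geelen, Gerards and Whittle [5, Theorem 1.4] gave a short proof of a weaker statement: a 3-connected representable quasi-graphic matroid is frame or lifted-graphic. (Bowler, Funk and Slilaty [1] removed the connectivity hypothesis.) The proof in [5] first changes the graph so that deleting any vertex lowers the rank by exactly one. It then takes one row-space vector per vertex, and asks whether these vectors span the row space. As noted in [4], this gives a canonical matrix of *some* biased graph. It does not keep the prescribed graph, and it does not address uniqueness.

I take the idea of one row per vertex from [5]. When there is no balancing vertex, the existence argument below is essentially theirs. The new points are these.

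1. **Uniqueness comes from the same rows.** Every equivalence must preserve them up to scalars. This gives (b)–(d) in a few lines and removes the structure theory of [4].
2. **A balancing vertex needs no change of graph.** Its row is supplied by a linear relation among the other rows, restricted to the rest of the graph.
3. **One submodular inequality excludes a second balancing vertex.**

Sections 3 and 4 contain the whole proof. Section 5 derives the supplementary forms of the theorem given in [4]. It also shows that the three qualifications in our statement, concerning rank, $\mathrm{GF}(2)$, and balancing vertices in (c), are necessary.

## 3. Proof under (H2)

Define the *star* $S_v$ to be the set of links at $v$ if $M=L(\Omega)$, and the set of all edges at $v$ otherwise.

**Lemma 1.** *Let $R$ be the row space of a representation of $M$. If $v$ is not balancing, then $R$ contains a vector with support exactly $S_v$, and this vector is unique up to a nonzero scalar.*

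*Proof.* Put $X=E\setminus S_v$. The graph $(V,X)$ has two components: $G-v$, and the vertex $v$, which carries loops only if $M=L(\Omega)$. Since $v$ is not balancing, $\varepsilon(X)=\varepsilon(E)$. So (1) gives

$$r(X)=n-2+\varepsilon(E)=r(M)-1.$$

Adding any edge of $S_v$ raises the rank, because a link joins the two components and a loop (in the frame case) increases $k$. Hence the columns indexed by $X$ span a hyperplane of the column space, and this hyperplane contains no other column.

The vectors of $R$ are obtained by evaluating linear functionals on the columns. Up to a scalar, exactly one nonzero functional on the column space vanishes on this hyperplane. ∎

**Lemma 2.** *Let $H$ be a connected subgraph of $G$, and for each $v\in V(H)$ let $x_v\in\mathbb F^E$ have support $S_v$. If $\sum_{v\in V(H)}\alpha_vx_v$ vanishes on $E(H)$, then the $\alpha_v$ are all zero or all nonzero. Consequently such coefficient vectors $\alpha$ form a space of dimension at most one.*

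*Proof.* At a link $e=vw$ of $H$ we have $\alpha_vx_v(e)+\alpha_wx_w(e)=0$, so $\alpha_v=0$ if and only if $\alpha_w=0$. Now use connectivity. Two independent coefficient vectors would have a nonzero combination with a zero coordinate, which is impossible. ∎

### Existence: proof of (a)

Let $R$ be the row space of the given representation, so $\dim R=r(M)\le n$. For each non-balancing vertex $v$, choose $x_v\in R$ with support $S_v$.

Suppose there is a balancing vertex $u$. Then $M=L(\Omega)$, so the stars consist of links. By (2), the restriction of $R$ to $E(G-u)$ has dimension $n-2$. Hence some nontrivial combination

$$x_u:=\sum_{v\ne u}\alpha_vx_v$$

of the $n-1$ chosen vectors vanishes on $E(G-u)$. By Lemma 2, applied to $G-u$, every $\alpha_v$ is nonzero. So $x_u(e)=\alpha_vx_v(e)\ne0$ at each link $e=uv$. Also $x_u$ vanishes on the loops at $u$. Thus $x_u$ has support $S_u$.

In all cases we now have a matrix $N$ with a row $x_v\in R$ of support $S_v$ for every vertex $v$. The column of a link is nonzero exactly at its two ends. The column of a loop is zero away from its vertex.

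**Case 1: the rows of $N$ are independent.** Then they span $R$, so $N$ is equivalent to the given representation. In particular, $N$ has no zero column. Scale each link column so that its tail entry is 1. Scale each loop column so that its nonzero entry is $1-g$ for some $g\notin\{0,1\}$, or leave it unchanged over $\mathrm{GF}(2)$. The result is a frame matrix.

**Case 2: the rows of $N$ are dependent.** By Lemma 2, $N$ has rank $n-1$, and we can rescale its rows so that they sum to zero. Now every loop column is zero, and the two nonzero entries of each link column are negatives of each other. So $ND$ is the incidence matrix for some invertible diagonal $D$. Thus $RD$ contains $K$, which has dimension $n-1$. Since $\dim RD\le n$, there is a vector $\psi$ with

$$RD=K+\mathbb F\psi=\operatorname{row}A_L(\psi).$$

In both cases the gain function realizes $\Omega$, by $(\ast)$.

Finally, Case 1 cannot occur in the three situations listed in (a). If $\Omega$ is balanced, then $\dim R=n-1$. If there is a balancing vertex, the rows are dependent by construction. If $M=L(\Omega)$ and there is a loop, then $N$ has a zero column. ∎

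### Uniqueness: proof of (b)–(e)

Let $\Omega$ be loopless. Then row $v$ of every canonical matrix has support $S_v$.

Suppose $A$ and $B$ are equivalent canonical matrices of $\Omega$, with vertex rows $a_v$ and $b_v$. Write $\operatorname{row}(B)=\operatorname{row}(A)D$ with $D=\operatorname{diag}(d_e)$. Both $b_v$ and $a_vD$ lie in $\operatorname{row}(B)$ and have support $S_v$. Lemma 1, which applies to either matroid of $\Omega$, gives nonzero scalars $\lambda_v$ with

$$b_v=\lambda_v\,a_vD\qquad\text{for every non-balancing vertex }v.\tag{3}$$

**(b)** Let $A=A_L(\psi)$ and $B=A_L(\psi')$. Here $a_v=b_v$, so (3) says that $d_e=\lambda_v^{-1}$ whenever $v$ is a non-balancing end of $e$. The non-balancing vertices induce a connected graph, so all the $\lambda_v$ are equal. Every edge has a non-balancing end, so $D$ is a scalar matrix. Hence

$$K+\mathbb F\psi'=K+\mathbb F\psi.$$

This says exactly that $\psi$ and $\psi'$ differ by switching and scaling. Conversely, this equality of row spaces makes the matrices equivalent.

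**(c)** Let $A=A_F(\varphi)$ and $B=A_F(\varphi')$. At an edge $e$ from $v$ to $w$, (3) gives $1=\lambda_vd_e$ and $\varphi'(e)=\lambda_w\varphi(e)d_e$. So $\varphi'(e)=\lambda_v^{-1}\varphi(e)\lambda_w$. Conversely, given such a switching, multiply each row $v$ of $A$ by $\lambda_v$ and each column with tail $v$ by $\lambda_v^{-1}$. This yields $B$.

**(d)** Since (3) holds at every vertex, the vertex rows of $A$ and of $B$ span spaces of the same dimension. For a frame matrix this dimension is $r_F(E)=n$. For a lift matrix it is $n-1$.

**(e)** If $F(\Omega)\neq L(\Omega)$, there is no balancing vertex. So in each line of the table, (b)–(d) show that the map is well defined and injective. It is surjective by (a), since frame matrices represent $F(\Omega)$ and lift matrices represent $L(\Omega)$. ∎

## 4. Reduction of (H1) to (H2)

**Lemma 3.** *Let $M\in\{F(\Omega),L(\Omega)\}$ be 3-connected of rank at least 2. Suppose that $G$ has no isolated vertices and, if $M\ne F(\Omega)$, that every vertex meets a link. Then $G$ is 2-connected. If $r(M)\ge3$, then $\Omega$ has at most one balancing vertex.*

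*Proof.* We have $n\ge r(M)\ge2$. By 3-connectivity, $M$ has no loops or coloops, and no partition $(X,Y)$ of $E$ satisfies

$$|X|,|Y|\ge2\quad\text{and}\quad r(X)+r(Y)\le r(M)+1.\tag{4}$$

Every vertex meets at least two edges, since by (1) and our hypotheses a lone edge at a vertex would be a coloop.

Suppose $G$ is not 2-connected. Then it is the union of two edge-disjoint subgraphs with at most one common vertex, each having a vertex outside the other. Their edge sets $X,Y$ each have at least two elements. The graphic rank $n-c$ is additive across this partition. Moreover,

$$k(X)+k(Y)\le k(E)+1,\qquad \varepsilon(X)+\varepsilon(Y)\le\varepsilon(E)+1,$$

because only the components at the common vertex can merge. So (4) holds, a contradiction.

Now suppose that $r(M)\ge3$ and that $u,w$ are distinct balancing vertices. Then $n=r(M)\ge 3$. Let $H$ be a component of $G-\{u,w\}$, with $h\le n-2$ vertices. By 2-connectivity, both $u$ and $w$ have neighbours in $H$.

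Let $X_u$ consist of $E(H)$ and the links between $H$ and $u$, and define $X_w$ likewise. Each of these sets is connected and avoids a balancing vertex. By (2) each has rank $h$, and their intersection $E(H)$ has rank $h-1$. By submodularity, $X=X_u\cup X_w$ satisfies

$$r(X)\le h+h-(h-1)=h+1<n.$$

Clearly $|X|\ge2$. Since $X$ does not span and $M$ has no coloops, $Y=E\setminus X$ also has at least two elements. Finally $Y$ avoids $V(H)$, so $r(Y)\le n-h$. Again (4) holds, a contradiction. ∎

Now assume (H1). If $M\ne F(\Omega)$, move any loops to an end of some link; a link exists because $r(M)\ge2$. This changes neither $L(\Omega)$ nor the lift matrices. Then delete isolated vertices, which contribute only zero rows.

By Lemma 3 the resulting biased graph satisfies (H2), so Section 3 applies. If any loop was moved, (a) supplies a lift matrix, and up to zero rows this is a lift matrix of the original $\Omega$. The Theorem is proved. ∎

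## 5. The supplementary statements and the boundary cases

Theorem numbers refer to the arXiv version of [4].

### 5.1 Properly unbalanced graphs

In [4], $\Omega$ is *properly unbalanced* if, after its loops are deleted, it is unbalanced and has no balancing vertex. Theorems 5.1 and 5.6 of [4] treat 2-connected graphs of this kind, and such graphs satisfy (H2).

Theorem 5.1 is (b)–(d). Theorem 5.6 and the first half of Theorem 5.5 say that each representation is equivalent to exactly one of the two kinds of canonical matrix. This is (a), together with (d) applied to the link columns.

### 5.2 Frame matrices at a balancing vertex

Suppose $\Omega-u$ is connected and balanced, and orient the links at $u$ away from $u$. These links fall into *unbalancing classes*: two are in the same class when they lie on a common balanced cycle. For a class $U$, the *roll-up* $\Omega_U$ replaces each link $uv\in U$ by an unbalanced loop at $v$. Put $\Omega_\varnothing=\Omega$. Roll-ups preserve the frame matroid [3, Proposition 2.2], so $F(\Omega_U)=F(\Omega)=L(\Omega)$. The following conversion is the one used in [4].

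**From lift to frame.** Let $\psi$ be an additive realization of $\Omega$. Switch it to vanish on a spanning tree of $G-u$, and hence on all of $G-u$. The unbalancing classes are then the level sets of $\psi$ on the links at $u$. Let $U$ be the zero level set, which may be empty. Switching at $u$ adds a constant on these links, so we can make $U$ any prescribed class.

Delete the redundant row $u$ of $A_L(\psi)$, and rename the gain row $u$. The resulting matrix $B(\psi)$ is equivalent to $A_L(\psi)$. Its columns are

- $\mathbf 1_v-\mathbf 1_w$ for a link from $v$ to $w$ in $G-u$;
- $\psi(e)\mathbf 1_u-\mathbf 1_v$ for a link $e=uv$;
- $\psi(e)\mathbf 1_u$ for a loop $e$ at $u$.

After column scaling this is a frame matrix, and by $(\ast)$ it is a frame matrix of $\Omega_U$.

**From frame to lift.** Take a frame matrix of any $\Omega_U$, and switch its gains to 1 on the links of $G-u$. After column scaling it has the form $B(\psi)$. By $(\ast)$, this *derived* gain function $\psi$ realizes $\Omega$.

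The conversion has two consequences.

- With (a), it shows that under either hypothesis of the Theorem every representation is equivalent to a lift matrix of $\Omega$ and to a frame matrix of each roll-up. Taking $\Omega$ to be the unrolled graph $(\widehat G,\widehat{\mathcal B})$ of [4] gives the second half of Theorem 5.5, which concerns the matroid of that graph.
- With (b), it shows for loopless $\Omega$ that any two of these lift or frame matrices are equivalent exactly when their additive or derived gain functions differ by switching and scaling. This is Theorem 5.4, without its hypothesis on 2-separations.

### 5.3 The qualifications are necessary

The introduction of [4] words its Theorems 1 and 2 without three qualifications that appear in its precise Theorems 5.1, 5.4 and 5.5. None of them can be dropped.

**Rank at most two.** Let $M$ be 3-connected. If $r(M)\le1$, then $\Omega$ consists of loops or of a balanced set of parallel links, and (a) is immediate.

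If $r(M)=2$, Section 4 still reduces to a 2-connected graph, so (a) holds unless there are two balancing vertices. In that case $n=2$ and there are no loops. As $M$ is simple, $\Omega$ consists of $m$ parallel links with no balanced cycle.

- If $m>|\mathbb F|$, then $\Omega$ has no realization, because it needs $m$ distinct gains.
- If $m\le|\mathbb F|$, each coordinate vanishes on just one of the $|\mathbb F|+1$ one-dimensional subspaces of $R$. So $R$ contains a nowhere-zero vector $x$, and Case 2 applies to the rows $x,-x$.

The matroid $U_{2,m}$ is representable exactly when $m\le|\mathbb F|+1$. So (a) holds for 3-connected matroids of every rank, with a single exception: $q+1$ parallel links over $\mathrm{GF}(q)$. This obstruction is noted in [4].

**Loops over $\mathrm{GF}(2)$.** By (a), our convention is needed only when $\Omega$ has a loop and $M\ne L(\Omega)$. Then no lift matrix of $\Omega$ represents $M$, and without the convention $\Omega$ has no frame matrix. All link gains equal 1, so $\Omega$ is balanced apart from its loops. In particular, this never happens for properly unbalanced graphs. An example is a balanced triangle with a loop at each vertex, whose frame matroid is $M(K_4)$.

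**A balancing vertex in (c).** Over $\mathbb Q$, consider the following frame matrices, with rows $v,w,u$:

$$\begin{pmatrix}1&1&1&0&0\\-1&0&0&1&1\\0&-1&-2&-3&-4\end{pmatrix},\qquad
\begin{pmatrix}1&1&1&0&0\\-1&0&0&1&1\\0&-2&-3&-4&-5\end{pmatrix}.$$

They belong to the same loopless biased graph, which has no balanced cycle and has balancing vertex $u$. Its matroid is $U_{3,5}$, which is 3-connected. Subtracting the first two rows from the third turns the first matrix into the second, so they are equivalent. But the ratio of the gains on the two links from $v$ to $u$ is invariant under switching, and it changes from $1/2$ to $2/3$. So (c) fails here, and the correct criterion is the one in Section 5.2.

## References

[1] N. Bowler, D. Funk and D. Slilaty, Describing quasi-graphic matroids, *European J. Combin.* 85 (2020), 103062. arXiv:1808.00489.

[2] N. Brettell, R. Campbell, D. Funk and D. Mayhew, The excluded minors for $\mathsf Z_3$-gainable and regular biased graphs, arXiv:2606.23826 (2026).

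[3] M. DeVos and D. Funk, Almost balanced biased graph representations of frame matroids, *Adv. in Appl. Math.* 96 (2018), 139–175. arXiv:1606.07370.

[4] D. Funk, I. Pivotto and D. Slilaty, Matrix representations of frame and lifted-graphic matroids correspond to gain functions, *J. Combin. Theory Ser. B* 155 (2022), 202–255. arXiv:1609.05574.

[5] J. Geelen, B. Gerards and G. Whittle, Quasi-graphic matroids, *J. Graph Theory* 87 (2018), 253–264. arXiv:1512.03005.

[6] T. Zaslavsky, Biased graphs. II. The three matroids, *J. Combin. Theory Ser. B* 51 (1991), 46–72.

[7] T. Zaslavsky, Biased graphs. IV. Geometrical realizations, *J. Combin. Theory Ser. B* 89 (2003), 231–297.
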